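\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\del}{\partial}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ca}{C_{\mathrm{alt}}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{A Direct Construction of Secondary Characteristic Classes
in Cyclic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
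\maketitle

\begin{abstract}
Let a discrete (pseudo)group $\G$ act on an oriented manifold $M$ and on a
trivial vector bundle over it. A theorem of Gorokhovsky produces the secondary
classes of the bundle in the cyclic cohomology of $C_0^\infty(M)\rtimes\G$ from
the Hopf algebra of forms on $GL_n(\Rb)$. We give a short elementary proof. It
includes the computation of the Hopf cyclic cohomology in terms of the truncated
Weil algebra, and the comparison with Connes' map $\Phi$.
\end{abstract}

\section{Introduction}

A. Connes \cite{cn86} represented the Godbillon--Vey class of a group of
diffeomorphisms by an explicit cyclic cocycle on the cross-product algebra.
A. Gorokhovsky \cite{gor} obtained such cocycles for all the secondary classes,
using the Connes--Moscovici cyclic cohomology of Hopf algebras \cite{cm98}.
Our purpose is to prove his theorem by elementary means.

We start with its statement. Let a discrete pseudogroup $\G$ act on an oriented
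$q$-manifold $M$, preserving the orientation, and put
$\ca=C_0^\infty(M)\rtimes\G$. Let $E$ be a trivial $\G$-equivariant bundle of
rank $n$. Write $\ch(G)$ for the differential graded Hopf algebra of forms on a
Lie group $G$. The theorem says that the Connes--Moscovici construction gives
a map
\begin{equation}\label{i1}
\chi:HC^i\bigl(\ch(GL_n(\Rb)),d\bigr)_q\to HP^{i-q}(\ca)
\end{equation}
which does not depend on the trivialization of $E$. The subscript $q$ means that
forms of degree greater than $q$ are discarded. The source of $\chi$ is computed
by the truncated Weil algebra: if $G$ has finitely many components and $K$ is a
maximal compact subgroup, then
\begin{equation}\label{i2}
HC^i(\ch(G),d)_q\cong\bigoplus_{m\ge0}H^{i-2m}\bigl(W(\fg,K)_q\bigr).
\end{equation}
Finally, suppose that $\G$ is a group. A class $w\in H^*(W(\gl_n,O_n)_q)$ defines
a secondary class $w(E)$ in the cohomology of the homotopy quotient $M_\G$, and
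\begin{equation}\label{i3}
\chi(w)=\Phi\bigl(w(E)\bigr),
\end{equation}
where $\Phi:H^*(M_\G)\to HP^*(\ca)$ is Connes' map. We prove all three assertions.

In \cite{gor} the cocycles first appear on the algebra
$\W=\W_0^*(M)\rtimes\G$. They are carried to $\ca$ by Rinehart's homotopy formula
and a perturbation series, following Goodwillie \cite{goo}. Independence of the
trivialization is proved by twisting Hopf actions and passing to $2\times2$
matrices, and \eqref{i3} rests on an axiomatic characterization of $\Phi$. The
isomorphism \eqref{i2} is deduced, with the help of geodesic simplices, from
theorems of Kamber--Tondeur \cite{kt} and Shulman--Stasheff \cite{ss}.
Moscovici's later account \cite{mo22} explains what stands behind those theorems:
the semi-simplicial Weil algebra, a generalized van Est theorem, and several
comparisons of spectral sequences.

We use three observations instead. First, the operator $B$ vanishes on
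alternating cochains, and these compute the cohomology. Second, if one rescales
forms by $a\mapsto t^{\deg a}a$ in Connes' formula for $\Phi$, one gets a family
which is $\Phi$ at $t=0$ and the Connes--Moscovici formula at $t=1$. A single
identity then shows both that $\Phi$ is a map of complexes and that the two ends
are homotopic. Third, the algebras $W(\fg)\otimes\W^*(G^{k+1})$ give a double
complex whose rows and columns can be contracted by hand, even after truncation.
Apart from standard calculus and homological algebra, the one result we need is
that $G/K$ is diffeomorphic to a Euclidean space \cite[Ch.~XV]{ho}. For
$GL_n(\Rb)$ this space is the convex cone of positive definite matrices.

Several ingredients are borrowed. The formula for $\Phi$, with its use of
alternating cochains, is Connes' \cite[III.2.$\de$]{cn94}. Antisymmetrization is
classical; for its use in the cyclic theory of cross-products see also Ponge
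\cite{po}. Our rescaling integrates the degree derivation used in \cite{goo,gor}.
The double complex combines the method of van Est \cite{ve} with Cartan's
comparison of the Weil model and basic forms \cite{ca}. Its closest predecessor
is \cite{ss}, and similar averaging homotopies are familiar in van Est theory,
cf.\ \cite{mo14}. Integration of connections over simplices is due to Bott and
Dupont \cite{bo,du}, and affine simplices of metrics occur in Hamida's formula
for the Borel regulator \cite{ha}.

Section \ref{S:hopf} treats alternating cochains, and Section \ref{S:cross}
contains the main identity. The map \eqref{i1} is constructed in Section
\ref{S:char}. Sections \ref{S:weil} and \ref{S:connes} prove \eqref{i2} and
\eqref{i3}.

\section{Cyclic complex for the Hopf algebra of forms}\label{S:hopf}

All coefficients are complex. For a Lie groupoid $X$, let $X_k$ be the manifold
of arrays of arrows $(\g_{ij})_{0\le i,j\le k}$ with $\g_{ij}\g_{jr}=\g_{ir}$.
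We call the indices \emph{vertices}. An array is determined by the string
$(\g_{01},\dots,\g_{k-1,k})$, so the $X_k$ form the nerve of $X$. Any list
$i_0,\dots,i_k\in\{0,\dots,\ell\}$, in any order and possibly with repetitions,
defines a map $X_\ell\to X_k$. We write $c(i_0,\dots,i_k)$ for the pull-back of
$c\in\W^*(X_k)$ by this map. Put
\[
\de c=\sum_{j=0}^{k+1}(-1)^jc(0,\dots,\widehat{j},\dots,k+1),
\qquad \del c=\de c+(-1)^kdc .
\]
Then $C(X)=\bigoplus_{k,p}\W^p(X_k)$ is a complex with differential $\del$,
graded by $k+p$. Let $C(X)_q$ be its quotient by the terms with $p>q$.

A cochain is \emph{alternating} if it changes sign when two vertices are
interchanged. Such cochains form subcomplexes $\Ca(X)$ and $\Ca(X)_q$. Let $\Alt$
be the projection onto them, the signed average over all permutations of the
vertices.

\begin{lemma}\label{alt}
On $C(X)$ and on $C(X)_q$, the projection $\Alt$ is a map of complexes homotopic
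to the identity.
\end{lemma}

\begin{proof}
Consider formal linear combinations of lists $z=(i_0,\dots,i_k)$, with the usual
boundary $\beta$, so that $(\de c)(z)=c(\beta z)$. We have
$\beta\Alt=\Alt\beta$: in $\beta\Alt z$ each ordering of each face occurs $k+1$
times, always with the sign it has in $\Alt\beta z$. Put $Tz=0$ for $k=0$, and
inductively
\[
Tz=i_0*(z-\Alt z-T\beta z),
\]
where $i_0*$ places $i_0$ in front of a list. By induction the expression in
brackets is a cycle, and therefore $\beta T+T\beta=1-\Alt$.

Since $T$ commutes with substitution of indices, the rule $(Tc)(z)=c(Tz)$ defines
an operator on cochains. It is a combination of pull-backs and lowers $k$ by one.
So it preserves the degree of forms and anticommutes with $(-1)^kd$. Hence
$\del T+T\del=1-\Alt$.
\end{proof}

Now let $X=G$ be a Lie group. The $k$-th completed tensor power of $\ch(G)$ is
$\W^*(G^k)=\W^*(G_k)$. Its coproduct, counit and antipode are the pull-backs by
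the multiplication, unit and inversion of $G$. Thus the Connes--Moscovici faces
omit a vertex and the degeneracies repeat one. The cyclic operator is the
pull-back by
\[
(g_1,\dots,g_k)\mapsto\bigl((g_1\cdots g_k)^{-1},g_1,\dots,g_{k-1}\bigr),
\]
that is, $c\mapsto c(k,0,\dots,k-1)$. In particular $b=\de$. By definition,
$HC^*(\ch(G),d)_q$ is the cohomology of $C(G)_q[S]$, where $S$ is a variable of
degree $2$ and the differential is $\del+SB$.

\begin{prop}\label{split}
The inclusion of alternating cochains induces an isomorphism
\[
\bigoplus_{m\ge0}S^m\,H^{i-2m}\bigl(\Ca(G)_q\bigr)\cong HC^i(\ch(G),d)_q .
\]
\end{prop}

\begin{proof}
The operator $B:\W^*(G_k)\to\W^*(G_{k-1})$ is built from degeneracies and cyclic
operators. So $Bc$ is a combination of terms $c(i_0,\dots,i_k)$ with all indices
in $\{0,\dots,k-1\}$. Two of the indices must agree, and $Bc=0$ if $c$ is
alternating. Thus $(\Ca(G)_q[S],\del)$ is a subcomplex. Filter both complexes by
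powers of $S$. The filtration is finite in each degree, and by Lemma \ref{alt}
the inclusion is a quasi-isomorphism on the successive quotients.
\end{proof}

\section{Cyclic cochains on the cross-product}\label{S:cross}

Let $\cg$ be the groupoid of the action of $\G$. As in \cite{gor}, its arrows
$x\to xg$ are labelled by elements $g\in\G$, not by germs, and are composed from
left to right. We use only that $\cg$ is a Hausdorff \'etale groupoid preserving
the orientation of $M$. Thus $M$ is open and closed in $\cg$, each $\cg_k$ is an
oriented $q$-manifold, and all the maps $\cg_\ell\to\cg_k$ above are
orientation-preserving local diffeomorphisms. The algebra $\W$ consists of the
compactly supported forms on $\cg$, with the product
$(aa')(\g)=\sum_{\g_1\g_2=\g}a(\g_1)a'(\g_2)$, and $\ca=\W^0$.

A chain is a tensor $x=(a_0,\dots,a_\ell)$ of elements of $\W$. For $\ell\ge1$ we
allow $a_0$ to be an adjoined unit $1$, which is read in formulas as the
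characteristic function of $M\subset\cg$. Put $\del x=bx+Bx+(-1)^\ell dx$, where
$d$ acts by the Leibniz rule and
\begin{align*}
bx&=\sum_{i=0}^{\ell-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_\ell)
+(-1)^\ell(a_\ell a_0,a_1,\dots,a_{\ell-1}),\\
Bx&=\sum_{i=0}^{\ell}(-1)^{i\ell}(1,a_i,\dots,a_\ell,a_0,\dots,a_{i-1}).
\end{align*}
Here $bx=0$ if $\ell=0$, $Bx=0$ if $a_0=1$, and the Koszul signs for permuting
the $a_i$ are understood. Finite sums of continuous multilinear functionals, with
the differential $\del\varphi=\varphi\circ\del$, form the $\Zb/2$-graded complex
defining $HP^*(\W,d)$. The same construction for $\ca$, without $d$, defines
$HP^*(\ca)$. Pull-back by the projection $\W\to\ca$ embeds the second complex in
the first. We call this embedding $I$.

Adjoin to $\W^*(\cg_\ell)$ odd variables $v_0,\dots,v_\ell$, one for each vertex,
with $dv_i=0$. The resulting algebra is graded commutative. Reading vertices
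modulo $\ell+1$, put
\[
s=v_0+\dots+v_\ell,\qquad e_i=v_{i+1}-v_i .
\]
Let $N$ be the even derivation which counts the $v$'s in a monomial. Let $\iota$
be the odd derivation which kills forms and has $\iota v_i=1$. For an alternating
$c\in\W^p(\cg_k)$ and a compactly supported form $\w$ on $\cg_\ell$, put
\begin{equation}\label{pair}
\langle c,v_{i_0}\cdots v_{i_k}\w\rangle
=k!\,\epsilon_p\int_{\cg_\ell}c(i_0,\dots,i_k)\,\w,
\qquad\epsilon_p=(-1)^{p(p+1)/2}.
\end{equation}
Monomials with a different number of $v$'s pair with $c$ to zero. The factor $k!$
gives $\langle c,N\iota y\rangle=\langle\de c,y\rangle$. Stokes' formula reads
$\epsilon_p\int c\,d\w=\epsilon_{p+1}\int dc\,\w$, and gives
$\langle c,dy\rangle=(-1)^{k+1}\langle dc,y\rangle$. Together,
\begin{equation}\label{adj}
\langle c,(N\iota-d)y\rangle=\langle\del c,y\rangle .
\end{equation}

Given a chain, we place $a_i$ on the edge from $i$ to $i+1$. That is, we regard
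$a_i$ as the form $a_i(i,i+1)$ on $\cg_\ell$. The product of these forms has
compact support. Define a cochain $\Phi(c)$ on $\ca$ and a cochain $\Psi(c)$ on
$\W$ by
\begin{align}
\Phi(c)(a_0,\dots,a_\ell)&=\frac1{(\ell+1)!}
\bigl\langle c,\,s\,a_0(da_1+e_1a_1)\cdots(da_\ell+e_\ell a_\ell)\bigr\rangle,
\label{Phi}\\
\Psi(c)(a_0,\dots,a_k)&=\epsilon_p\int_{\cg_k}c(1,\dots,k,0)\,a_0a_1\cdots a_k .
\label{Psi}
\end{align}
The first vanishes unless $\ell=k+q-p$, so its parity is that of $k+p-q$.

\begin{prop}\label{homotopy}
The maps $\Phi$ and $\Psi$ are maps of complexes on $\Ca(\cg)$, and $I\Phi$ is
homotopic to $\Psi$.
\end{prop}

For the proof we join the two formulas by a family. Use forms on
$\cg_\ell\times[0,1]$, with $t$ the coordinate on the interval, so that $d$ now
includes $dt\,\del/\del t$. Define operators on $\W$ with values in the enlarged
algebra:
\[
\rho_i(a)=t^{\deg a}\,a(i,i+1),\qquad D_i=(d+e_i)\rho_i-\rho_id .
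\]
A product of such operators, one for each edge, is evaluated on a chain by
applying the operator with index $i$ to $a_i$ and multiplying, with Koszul signs.
We may therefore compute with the $\rho_i$ as even symbols and the $D_i$ as odd
symbols, and the degrees of the $a_i$ never appear. Put
\[
F=\rho_0D_1\cdots D_\ell,\qquad \phi(x)=\frac{s\,F(x)}{(\ell+1)!}.
\]
Extend the pairing by
$\langle c,y+dt\,z\rangle=\langle c,y\rangle+dt\,\langle c,z\rangle$, where $y$
and $z$ do not contain $dt$. Write $y\equiv y'$ if $y$ and $y'$ have the same
pairing with every alternating cochain.

\begin{lemma}\label{main}
For every chain $x$ we have $\phi(\del x)\equiv(N\iota-d)\phi(x)$.
\end{lemma}

\begin{proof}
\emph{The operator $b$.} The product in $\W$ is a sum over an intermediate
vertex. Restoring this vertex writes each term of $\langle c,\phi(bx)\rangle$ as
an integral over $\cg_\ell$. In the $i$-th term, $0\le i\le\ell$, the restored
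vertex is $i+1$, so the sum of the original variables is $s-v_{i+1}$. On the
product $a_ia_{i+1}$ the operator $\rho$ becomes $\rho_i\rho_{i+1}$. The operator
$D$ becomes $D_i\rho_{i+1}+\rho_iD_{i+1}$, by the Leibniz rule and
$v_{i+2}-v_i=e_i+e_{i+1}$. For $1\le i\le\ell$ let $F_i$ be $F$ with $D_i$
replaced by $\rho_i$, and let $F_0=F_{\ell+1}=0$. Then
\[
\ell!\,\phi b\equiv\sum_{i=0}^\ell(-1)^i(s-v_{i+1})(F_i+F_{i+1})
=\sum_{i=1}^\ell(-1)^{i-1}e_iF_i=NF,
\]
where the last step uses $ND_i=e_i\rho_i$. Since $\iota e_i=0$, we have
$\iota(sF)=(\ell+1)F$. Hence
\begin{equation}\label{b}
\phi b\equiv N\iota\phi .
\end{equation}

\emph{The operator $B$.} An entry $1$ confines the integral to the open set where
the arrow on its edge is a unit. This amounts to identifying the two ends of the
edge. In the $i$-th term of $Bx$ the vertex $i$ is then counted twice, and the
sign $(-1)^{i\ell}$ puts the odd factors $D_j$ back in order. Since
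$\sum_i(s+v_i)=(\ell+2)s$,
\begin{equation}\label{B}
\phi B\equiv\frac1{(\ell+2)!}\sum_{i=0}^\ell(s+v_i)D_0\cdots D_\ell
=\frac{s\,D_0\cdots D_\ell}{(\ell+1)!}.
\end{equation}
This also holds when $a_0=1$. Indeed, then $Bx=0$, while $D_0(1)=e_0\rho_0(1)$
and $e_0$ vanishes when the vertices $0$ and $1$ are identified.

\emph{The operator $d$.} Because $\sum_ie_i=0$, we may differentiate $F(x)$ by
the Leibniz rule with $d+e_i$ in place of $d$ on the $i$-th factor. We have
$(d+e_0)\rho_0=D_0+\rho_0d$. We also have $(d+e_i)D_i=-D_id$, since
$(d+e_i)^2=0$. Therefore $dF=D_0\cdots D_\ell+(-1)^\ell Fd$. As $s$ is odd and
closed, \eqref{B} gives
\[
-d\phi\equiv\phi B+(-1)^\ell\phi d .
\]
Adding this to \eqref{b} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{homotopy}]
Write $\langle c,\phi(x)\rangle=\Phi_t(c)(x)+dt\,H_t(c)(x)$. These cochains are
continuous and polynomial in $t$. They vanish for $\ell>k+q+1$, since each $D_i$
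raises the total degree by one. Compare the coefficients of $1$ and $dt$ in Lemma
\ref{main}, using \eqref{adj}:
\begin{equation}\label{family}
\del\Phi_t=\Phi_t\del,\qquad \del H_t+H_t\del=-\frac{d}{dt}\Phi_t .
\end{equation}

It remains to find the ends of the family; here we drop $dt$. At $t=0$ both
$\rho_i$ and $D_i$ kill forms of positive degree, and $D_ia=da+e_ia$ for
$a\in\ca$. So $\Phi_0=I\Phi$. At $t=1$ we have $D_i=e_i\rho_i$. Each $v_j-v_1$ is
a combination of $e_1,\dots,e_\ell$, so
\[
s\,e_1\cdots e_\ell=(\ell+1)\,v_1e_1\cdots e_\ell
=(\ell+1)\,v_1v_2\cdots v_\ell v_0 .
\]
By \eqref{pair} this gives $\Phi_1=\Psi$. The homotopy is $\int_0^1H_t\,dt$.
\end{proof}

\section{The characteristic map}\label{S:char}

Let $G=GL_n(\Rb)$, and choose a trivialization $f(x):\Rb^n\to E_x$. At a point of
$\cg_k$ the arrows identify the fibres of $E$ over the $k+1$ vertices. So $f$
provides $k+1$ frames $f_0,\dots,f_k$ of one vector space, and the array
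$(f_i^{-1}f_j)$ is a point of $G_k$. For $k=1$ this defines the homomorphism
$h:\cg\to G$ of the trivialization, and in general it is the induced map of
nerves. We write the pull-back as $h^*c=c(f_0,\dots,f_k)$. Since $\dim\cg_k=q$,
it gives a map of complexes
\[
h^*:\Ca(G)_q\to\Ca(\cg).
\]

\begin{lemma}\label{prism}
Up to homotopy, $h^*$ does not depend on the trivialization.
\end{lemma}

\begin{proof}
Let $f'$ be another trivialization, with homomorphism $h'$. For
$c\in\W^*(G_{k+1})$ define a form on $\cg_k$ by the usual prism formula
\[
Pc=\sum_{j=0}^k(-1)^jc(f_0,\dots,f_j,f'_j,\dots,f'_k).
\]
Then $\de P+P\de=h'^*-h^*$. Moreover $P$ commutes with $d$ and kills forms of
degree greater than $q$. So $\Alt P$ is the required homotopy.
\end{proof}

By Proposition \ref{split}, a class in $HC^i(\ch(G),d)_q$ is represented by
$\sum S^mc_m$, where the $c_m$ are alternating cocycles, unique up to alternating
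coboundaries. We define
\begin{equation}\label{chi}
\chi\Bigl[\sum S^mc_m\Bigr]=\sum\bigl[\Phi(h^*c_m)\bigr]\in HP^{i-q}(\ca).
\end{equation}

Let us check that this is the map of \cite{gor}. There $\ch(G)$ acts on $\W$ by
$\pi(\alpha)a=h^*\alpha\wedge a$, and the Connes--Moscovici map is
\[
\chi_\pi(\alpha_1\otimes\dots\otimes\alpha_k)(a_0,\dots,a_k)
=\pm\int_Ma_0\,\pi(\alpha_1)(a_1)\cdots\pi(\alpha_k)(a_k).
\]
The sign is the Koszul sign times $\epsilon_p$, where $p=\sum\deg\alpha_j$. (The
factor $\epsilon_p$ is not written in \cite{gor}. It makes $\chi_\pi$ commute
with $d$ exactly rather than up to sign.) Expanding the product gives an integral
over $\cg_k$ in which $h^*\alpha_j$ lies on the edge from $j$ to $j+1$. This is
\eqref{Psi}, so $\chi_\pi=\Psi h^*$ on alternating cochains. By Proposition
\ref{homotopy}, $I\chi=\chi_\pi$ in cohomology. The map of \cite{gor} is defined
as $R\chi_\pi$, where $R$ is a left inverse of $I$. It therefore equals
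$RI\chi=\chi$, whichever left inverse is used.

We have proved the following.

\begin{thm}\label{T1}
Suppose that a discrete pseudogroup $\G$ acts on an oriented $q$-manifold $M$,
preserving the orientation, and that $E$ is a trivial $\G$-equivariant bundle of
rank $n$. Formula \eqref{chi} defines a map
\[
\chi:HC^i\bigl(\ch(GL_n(\Rb)),d\bigr)_q\to
HP^{i-q}\bigl(C_0^\infty(M)\rtimes\G\bigr).
\]
It does not depend on the trivialization of $E$, and $I\chi$ is the
Connes--Moscovici characteristic map.
\end{thm}

By Theorem \ref{T2} below and the periodicity of $HP^*$, we obtain from $\chi$
a map
\[
\bigoplus_{m\in\Zb}H^{i-2m}\bigl(W(\gl_n,O_n)_q\bigr)\to
HP^{i-q}\bigl(C_0^\infty(M)\rtimes\G\bigr),
\]
which is likewise independent of the trivialization.

\section{Comparison with Weil algebras}\label{S:weil}

Let $G$ be any Lie group with finitely many components, $K$ a maximal compact
subgroup, and $q\ge0$. The Weil algebra $W=W(\fg)$ is the free graded commutative
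algebra on the components of a $\fg$-valued element $\te$ of degree $1$ and of
$\Theta=d\te+\frac12[\te,\te]$. The group $G$ and the contractions by elements of
$\fg$ act on $\te$ and $\Theta$ as on the connection and curvature forms of a
principal bundle. An element is \emph{$K$-basic} if it is $K$-invariant and is
killed by the contractions from the Lie algebra of $K$. The complex $W(\fg,K)_q$
is the $K$-basic part of $W/(\Theta)^{q+1}$.

The map $G^{k+1}\to G_k$, $(g_0,\dots,g_k)\mapsto(g_ig_j^{-1})$, is a principal
bundle for the diagonal right action. It carries the flat connections
$\te_i=g_i^{-1}dg_i$. For $k\ge-1$ put
\[
\ce^k=W\otimes\W^*(G^{k+1}),\qquad \xi_i=\te_i-\te\quad(0\le i\le k).
\]
The $\xi_i$ are equivariant and are killed by all contractions. Let $J$ be the
ideal generated by the components of $\Theta,\xi_0,\dots,\xi_k$. It is stable
under $G$ and under contractions. It is also stable under $d$, because
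\begin{equation}\label{dxi}
d\Theta=[\Theta,\te],\qquad
d\xi_i=-\Theta-[\te,\xi_i]-\tfrac12[\xi_i,\xi_i].
\end{equation}
Let $\cd^k$ be the $K$-basic part of $\ce^k/J^{q+1}$. Thus
$\cd^{-1}=W(\fg,K)_q$. Let $\de_i$ be the pull-back by the map omitting $g_i$,
and put $\de=\sum(-1)^i\de_i$.

\begin{lemma}\label{rows}
The sequence
$0\to W(\fg,K)_q\xrightarrow{\de}\cd^0\xrightarrow{\de}\cd^1\to\cdots$ is exact.
\end{lemma}

\begin{proof}
The algebra $\ce^k$ is freely generated over $W\otimes C^\infty(G^{k+1})$ by the
components of the $\xi_i$. For $y\in K$ define a homomorphism of $W$-algebras
$\sigma_y:\ce^k\to\ce^{k-1}$ on functions $\psi$ and on these generators by
\begin{gather*}
(\sigma_y\psi)(g_0,\dots,g_{k-1})=\psi(y,g_0,\dots,g_{k-1}),\\
\sigma_y\xi_0=0,\qquad\sigma_y\xi_i=\xi_{i-1}\quad(i\ge1).
\end{gather*}
It preserves $J$ and commutes with contractions; we do not need it to commute
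with $d$. We have $\sigma_y\de_0=1$ and $\sigma_y\de_i=\de_{i-1}\sigma_y$ for
$i\ge1$. Hence $\sigma_y\de+\de\sigma_y=1$. If $r_a^*$ denotes the action of
$a\in K$, then $\sigma_yr_a^*=r_a^*\sigma_{ya}$. So the Haar average
$\int_K\sigma_y\,dy$ commutes with $K$. It acts on the $\cd^k$ and contracts the
sequence.
\end{proof}

\begin{lemma}\label{columns}
For $k\ge0$, pull-back gives a quasi-isomorphism of complexes with differential
$d$,
\[
\W^*(G_k)/\W^{>q}(G_k)\to\cd^k .
\]
\end{lemma}

\begin{proof}
Use $g_0$ to identify $G^{k+1}$ with $G\times G_k$, so that $G$ acts on the first
factor only. Put $\eta=\Ad(g_0)\xi_0$. The components of $\eta$, and hence those
of $d\eta$, are $G$-basic. The formula $\te=\te_0-\Ad(g_0^{-1})\eta$ and its
differential show that $\eta,d\eta$ may replace $\te,d\te$ as free generators of
$\ce^k$ over $\W^*(G^{k+1})$. Thus, as a complex,
\[
\ce^k=\bigoplus_{r\ge0}\W^*(G\times G_k)\otimes V_r,
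\]
where $V_r$ is spanned by the products of $r$ components of $\eta$ and $d\eta$.

The components of $\xi_i-\xi_0=\te_i-\te_0$, $i\ge1$, form a frame of horizontal
$1$-forms on $G^{k+1}$. So they generate the same ideal as $\W^1(G_k)$. By
\eqref{dxi}, it follows that $J$ is generated by $\W^1(G_k)$, $\eta$ and $d\eta$.
Therefore
\[
\cd^k=\bigoplus_{r=0}^q\W^*(G/K\times G_k)_{q-r}\otimes V_r,
\]
where the subscript $j$ denotes the quotient by forms of degree greater than $j$
along $G_k$.

For $r>0$ the complex $V_r$ is contractible: the odd derivation with
$d\eta\mapsto\eta$, $\eta\mapsto0$ has anticommutator $r$ with $d$. Only the
summand $r=0$ remains. There we apply the Poincar\'e lemma along the Euclidean
space $G/K$. Its homotopy operator preserves the degree along $G_k$, so it passes
to the quotient.
\end{proof}

Give $\cd=\bigoplus_{k\ge0}\cd^k$ the differential $\del=\de+(-1)^kd$. This is
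the total complex of a first quadrant double complex. Lemmas \ref{rows} and
\ref{columns} compute its rows and columns, and show that both maps
\begin{equation}\label{zigzag}
W(\fg,K)_q\longrightarrow\cd\longleftarrow C(G)_q
\end{equation}
are quasi-isomorphisms. With Lemma \ref{alt} and Proposition \ref{split}, this
gives the result.

\begin{thm}\label{T2}
For every Lie group $G$ with finitely many components and every $q\ge0$, the maps
\eqref{zigzag} induce an isomorphism
\[
HC^i(\ch(G),d)_q\cong\bigoplus_{m\ge0}H^{i-2m}\bigl(W(\fg,K)_q\bigr).
\]
\end{thm}

We now make the isomorphism explicit for $G=GL_n(\Rb)$ and $K=O_n$. Let $w\in W$
be $O_n$-basic. Given a connection matrix $A$ and a metric $\lambda$, let
$w(A,\lambda)$ be the usual Chern--Weil form. It is obtained by substituting for
$\te$ the connection matrix in an orthonormal frame,
\[
A^u=uAu^{-1}-du\,u^{-1},\qquad u^Tu=\lambda .
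\]
It does not depend on the choice of $u$, since $w$ is basic, and we may take
$u=\lambda^{1/2}$. Put $\mu(w)=\sum_{k\ge0}\mu_k(w)$, where
\begin{equation}\label{mu}
\mu_k(w)=\int_{\Delta^k}w\Bigl(\sum t_i\te_i,\ \sum t_i\,g_i^Tg_i\Bigr).
\end{equation}
In fibre integrals the $dt_i$ are written on the left.

Multiplying all the $g_i$ on the right by one $G$-valued function is a change of
frame, and does not affect the integrand. So we may replace $g_i$ by
$g_ig_0^{-1}$, and $\mu_k(w)$ is a form on $G_k$. It is alternating by the
symmetry of \eqref{mu}. Every term of the curvature of $\sum t_i\te_i$ has
positive degree along $G_k$. Hence $\mu$ sends elements of $(\Theta)^{q+1}$ to
forms of degree greater than $q$. By Stokes' formula,
$\mu_k(dw)=\de\mu_{k-1}(w)+(-1)^kd\mu_k(w)$. We thus have a map of complexes
$\mu:W(\gl_n,O_n)_q\to\Ca(G)_q$.

\begin{prop}\label{explicit}
The map $\mu$ induces the isomorphism defined by \eqref{zigzag}.
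\end{prop}

\begin{proof}
Add to the simplex an initial vertex $*$, carrying the connection $\te$ and the
metric $1$:
\[
\nu_k(w)=\int_{\Delta^{k+1}}
w\Bigl(t_*\te+\sum t_i\te_i,\ t_*1+\sum t_i\,g_i^Tg_i\Bigr)\in\ce^k .
\]
Call the two arguments $A$ and $\lambda$. The group $O_n$ acts on $A$ and on
$u=\lambda^{1/2}$ by conjugation. The contraction of $A^u$ with a skew-symmetric
matrix $Y$ is $uYu^{-1}-(uY-Yu)u^{-1}=Y$. So the substitution $\te\mapsto A^u$
preserves $O_n$-basic elements. Since $A=\te+\sum t_i\xi_i$, its curvature lies
in the ideal generated by $J$, by \eqref{dxi}. Thus $\nu_k$ maps
$W(\gl_n,O_n)_q$ to $\cd^k$. Stokes' formula gives
\[
\nu_k(dw)=\mu_k(w)-\de\nu_{k-1}(w)-(-1)^kd\nu_k(w),\qquad\nu_{-1}(w)=w .
\]
With $\nu=\sum_{k\ge0}\nu_k$, this says that $\mu(w)-w=\del\nu(w)+\nu(dw)$ in
$\cd$.
\end{proof}

The map used in \cite{gor} is \eqref{mu} with geodesic simplices of metrics in
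place of affine ones. The last proof uses only that the simplices are equivariant
and compatible with faces. So both choices give the same isomorphism.

\section{Comparison with Connes' construction}\label{S:connes}

Suppose that $\G$ is a group. To obtain \eqref{i3} we have only to match
definitions. An element of $\W^p(\cg_k)$ is now an invariant function
$c(g_0,\dots,g_k)$ on $\G^{k+1}$ with values in $\W^p(M)$, and $C(\cg)$ is the
standard de Rham model of $H^*(M_\G)$ \cite{bss}.

The secondary class $w(E)$ is defined in this model by simplicial Chern--Weil
theory \cite{bo,du}. One chooses a connection $\nabla$ and a metric $\lambda$ on
$E$, and forms from their translates the cocycle
\[
(g_0,\dots,g_k)\mapsto
\int_{\Delta^k}w\Bigl(\sum t_i\nabla^{g_i},\ \sum t_i\lambda^{g_i}\Bigr).
\]
Choose $\nabla$ and $\lambda$ so that the frame $f$ is parallel and orthonormal.
By \eqref{mu}, this cocycle is then $h^*\mu(w)$.

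Connes' map is defined as follows (\cite[III.2.$\de$]{cn94}; see also
\cite{mo14}). Adjoin to $\W$ odd elements $\de_g$, $g\in\G$, which graded commute
with each other and with forms on $M$, and put
\[
\de_1=0,\qquad U_g\de_{g'}U_g^{-1}=\de_{gg'}-\de_g,\qquad
\mathbf d(\psi U_g)=(d\psi+\de_g\psi)U_g
\]
for $\psi\in C_0^\infty(M)$. An alternating $c\in\W^p(\cg_k)$ defines a
functional $\tilde c$. Its value on $\de_{g_1}\cdots\de_{g_k}\w U_g$ is
$\epsilon_p\int_Mc(1,g_1,\dots,g_k)\,\w$ if $g=1$, and zero otherwise. Connes'
cochain is
\begin{equation}\label{connes}
\frac{k!}{(\ell+1)!}\sum_{j=0}^\ell(-1)^{j(\ell-j)}\,
\tilde c\,(\mathbf da_{j+1}\cdots\mathbf da_\ell\;a_0\;
\mathbf da_1\cdots\mathbf da_j),
\end{equation}
with $\ell=k+q-p$. We have written it with the signs appropriate to the
differential $\de+(-1)^kd$; other conventions change it by a sign depending on
the bidegree.

Take $a_i=\psi_iU_{g_i}$. Both \eqref{connes} and \eqref{Phi} vanish unless
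$g_0\cdots g_\ell=1$. In the term $j=\ell$, move all the $U_g$ to the right. This
turns $\de_{g_i}$ into $\de_{g_0\cdots g_i}-\de_{g_0\cdots g_{i-1}}$. Write
$v_i-v_0$ for $\de_{g_0\cdots g_{i-1}}$. Then that difference is $e_i$, and
$k!\,\tilde c(y)=\langle c,v_0y\rangle$. So this term is \eqref{Phi} with $v_0$
in place of $s$. For general $j$ the same loop is read starting from the vertex
$j+1$. This puts $v_{j+1}$ in place of $s$, and the sign $(-1)^{j(\ell-j)}$
restores the order of the odd factors. Summing over $j$, we see that
\eqref{connes} equals \eqref{Phi}.

By \eqref{chi} and Proposition \ref{explicit}, the class $\chi(w)$ is represented
by $\Phi(h^*\mu(w))$. This proves the last assertion.

\begin{thm}\label{T3}
If $\G$ is a group, then $\chi(w)=\Phi(w(E))$ for every
$w\in H^*(W(\gl_n,O_n)_q)$, where $\Phi:H^*(M_\G)\to HP^*(\ca)$ is Connes' map.
\end{thm}

\end{document}
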